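# Sign change of the Hall constant in weakly correlated electron systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dc Hall constant of the nearest-neighbour Hubbard model on the square lattice is studied at weak coupling and low temperature. We use the kinetic equation that governs this limit, including its vertex corrections. Umklapp collisions are shown to conserve two pseudomomenta and a third quantity, the time along the cyclotron orbit. For densities $0.370<n<0.465$ and cyclotron frequencies small compared with the umklapp rate, this leads to the closed expression $R_H=1/[e(n-\frac12)]$. The Hall constant is thus holelike, although the Fermi line is convex and electronlike. Just above this interval it remains holelike at small Hall angles, with thirteen times the free-carrier magnitude. Correlations therefore cause a sign change with doping at arbitrarily small $U$.

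## I. Introduction

The Hall constant $R_H$ of the high-$T_c$ superconductors changes sign with doping, and much effort has gone into finding the same behaviour in the Hubbard model. For nearest-neighbour hopping on the square lattice, the Fermi line is convex and electronlike at every density $n<1$. By Ong's geometric formula [1], any relaxation time, however anisotropic, then gives $R_H<0$. A positive Hall constant below half filling requires correlation effects that a lifetime cannot describe.

Such effects are difficult to control at zero frequency. Shastry, Shraiman and Singh [2] found a sign change at infinite frequency and strong coupling. Lange [3] added the memory function, to order $U^2$ in infinite dimensions, and obtained a sign change of the dc Hall constant. He had to assume that the currents span an invariant subspace of the free Liouville operator, which is not true on a lattice, and to extrapolate to $U=2.3$ band widths. Auerbach [4] wrote the dc Hall constant as an infinite series of equilibrium susceptibilities, whose leading term has been evaluated by Monte Carlo methods [5]. That work, like recent simulations and high-temperature expansions [6], concerns intermediate and strong coupling. Vertex corrections are also known to reverse the sign when antiferromagnetic fluctuations are strong [7]. We know of no derivation of a sign change in this model that stays within the weak coupling limit.

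The longitudinal resistivity in that limit is better understood [8,9]. On a convex Fermi line, normal collisions do not relax odd deformations to order $T^2$ [10]. Maebashi and Varma [11] showed for a circular Fermi line that a leading-order resistivity requires umklapp processes to reach the entire line. This gives a second density threshold above the onset of umklapp scattering. Rosch and Andrei [12] observed that an umklapp process with reciprocal vector $\vec G$ conserves the pseudomomentum $\vec k\mp\vec G/4$. That umklapp processes confined to parts of the Fermi surface can alter its galvanomagnetic properties is known from electron-phonon theory [13]. We build on these ideas.

In the following, we locate both thresholds of the Hubbard model, $n_1\approx0.370$ and $n_2\approx0.465$, and calculate the Hall constant. With the charge $e<0$, our main result is

$$
R_H=\frac{1}{en}\quad(n<n_1),\qquad R_H=\frac{1}{e\,(n-\frac12)}>0\quad(n_1<n\le n_2).\tag{1}
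$$

Here $U/t$ and $T/t$ are first taken to zero at a fixed ratio $h$ of cyclotron frequency to collision rate, and then $h\to0$. Section II introduces the model and its kinetic equation. In Sec. III A, we reduce that equation to the Fermi line. These two steps are standard in Fermi liquid theory, and we do not claim mathematical rigour for them. The rest of Sec. III involves no further approximation. There we prove Eq. (1) and show that the positive sign persists just above $n_2$, at small Hall angles. Section IV contains our conclusions.

## II. Theoretical framework

### A. Single-band Hubbard model

We set $\hbar$, $k_B$ and the lattice constant equal to one and consider

$$
\hat H=-t\sum_{\langle ij\rangle\sigma}P_{ij}\,c^+_{i\sigma}c_{j\sigma}+U\sum_i\hat n_{i\uparrow}\hat n_{i\downarrow}.\tag{2}
$$

The Peierls phases $P_{ij}$ describe a perpendicular magnetic field $H$. We take $n<1$, since $R_H$ merely changes sign under $n\to2-n$. With the chemical potential $\mu=-4t\kappa$, $0<\kappa<1$, the Fermi line is

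$$
\cos k_x+\cos k_y=2\kappa.\tag{3}
$$

It encloses the area $S=2\pi^2n$. In terms of $p,q=(k_x\pm k_y)/2$, it reads $\cos p\cos q=\kappa$ with $|p|,|q|<\pi/2$. The Hessian of $\ln\cos p+\ln\cos q$ is negative definite, so the line is convex with nonvanishing curvature.

We label its points by the time $u$ along the cyclotron orbit:

$$
\dot k_x=-w_y,\qquad\dot k_y=w_x,\qquad\vec w=\vec v/2t=(\sin k_x,\sin k_y).\tag{4}
$$

A dot denotes $\partial_u$, and $u=0$ lies on the positive $k_x$ axis. The period is $4K$, where $K$ is the complete elliptic integral with modulus $s=\sqrt{1-\kappa^2}$. A rotation by $90^\circ$ shifts $u$ by $K$. The zone diagonal is reached at $u=K/2$, where $k_x=k_y=\theta\equiv\arccos\kappa$.

### B. Kinetic theory

To leading order in $U/t$, the Kubo formula with its vertex corrections is equivalent to the linearized Boltzmann equation [8,14]. We write the distribution as $f-f'\,e\vec E\cdot\vec\Phi$, where $f(\epsilon)$ is the Fermi function. Then

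$$
\mathcal C\vec\Phi+e(\vec v\times\vec H)\cdot\nabla_k\vec\Phi=\vec v,\tag{5}
$$

$$
\begin{aligned}
f_1(1-f_1)(\mathcal C\Phi)_1={}&2\pi U^2\sum_{\vec G}\int\frac{d^2k_2\,d^2k_3\,d^2k_4}{(2\pi)^4}\,\delta(\vec k_1+\vec k_2-\vec k_3-\vec k_4-\vec G)\\
&\times\delta(\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4)\,f_1f_2(1-f_3)(1-f_4)\,(\Phi_1+\Phi_2-\Phi_3-\Phi_4).
\end{aligned}\tag{6}
$$

The solution is odd in $\vec k$, and the conductivity is $\sigma_{ab}=2e^2\int d^2k\,(2\pi)^{-2}(-f')\,v_a\Phi_b$.

## III. Low-temperature theory

### A. Approximation

For $T\to0$, we use $d^2k=du\,d\epsilon/2t$ and place the momenta in the first delta function of Eq. (6) on the Fermi line.

Collisions that leave both electrons at their positions $u_1,u_2$ merely exchange energy. Their weight $du_1du_2/|\vec w_1\times\vec w_2|$ diverges logarithmically at $\vec k_2=\pm\vec k_1$, and only the temperature cuts off this divergence. In the limit, they enforce $\Phi(u,\epsilon_1)\pm\Phi(u,\epsilon_2)=\Phi(u,\epsilon_3)\pm\Phi(u,\epsilon_4)$ for both signs. Hence $\Phi$ does not depend on energy, and the four energy integrals give $2\pi^2T^3/3$.

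We now reverse the signs of $\vec k_3$ and $\vec k_4$. For $\vec G=0$, strict convexity forces the four momenta to form two opposite pairs, so these collisions drop out for odd $\Phi$ [10]. With the complex notation $k=k_x+ik_y$, $w=w_x+iw_y=-i\dot k$ and $\Phi_x+i\Phi_y=2t\phi/\Gamma$, we obtain

$$
(C+h\,\partial_u)\,\phi=w,\qquad\Gamma=\frac{U^2T^2}{96\pi t^3},\qquad h=\frac{2t|e|H}{\Gamma},\tag{7}
$$

$$
(C\phi)(u_1)=\sum_{\vec G\ne0}\int du_2\,du_3\,du_4\;\delta\Big(\sum_{i=1}^4\vec k_i-\vec G\Big)\sum_{i=1}^4\phi(u_i).\tag{8}
$$

By square symmetry, we may work in the space $\mathcal L$ of square integrable functions with

$$
\phi(u+K)=i\phi(u).\tag{9}
$$

We write $(\chi|\phi)=\int_0^{4K}\bar\chi\phi\,du$, with norm $\|\phi\|$, and $|\phi|_C=(\phi|C\phi)^{1/2}$. The resistivities and the Hall constant are

$$
\rho_{xx}-i\rho_{yx}=\frac{2\pi^2\Gamma}{e^2t}\,Z,\qquad Z=\frac1{(w|\phi)},\qquad R_H=\frac{\rho_{yx}}H=\frac{4\pi^2}{e}\,\frac{\operatorname{Im}Z}{h}.\tag{10}
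$$

For $\kappa\ne1/2$, the operator $C$ is nonnegative and bounded (Appendix A). The operator $\partial_u$ is anti-Hermitian and has a compact inverse on $\mathcal L$. A solution of the homogeneous equation with $h\ne0$ obeys $|\phi|_C=0$, hence $\dot\phi=0$ and $\phi=0$. By the Fredholm alternative, Eq. (7) thus has a unique solution for every $h\neq0$.

### B. Conservation laws of umklapp scattering

Since $|\sum p_i|$ and $|\sum q_i|$ are less than $2\pi$, only $\vec G=(\pm2\pi,0)$ and $(0,\pm2\pi)$ occur. By convexity, $\vec G/4$ must lie in the Fermi sea. Thus $C=0$ for $\kappa>\kappa_1=1/2$.

Let $\kappa<1/2$, and let $\mathcal M$ be the set of quadruples $(u_1,\dots,u_4)$ with $\sum\vec k_i=(2\pi,0)$. On $\mathcal M$, we have $0<k_{ix}+k_{jx}<2\pi$ for $i\ne j$. This excludes the point $u=2K$, so we may take $|u_i|<2K$. It also excludes opposite momenta, so $\vec w_i$ and $\vec w_j$ are parallel only if $u_i=u_j$. All four points cannot coincide. Therefore the linearized constraint

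$$
\sum_i\vec w_i\,du_i=0\tag{11}
$$

has rank two, and $\mathcal M$ is a smooth compact surface. The delta function in Eq. (8) defines a smooth positive measure $d\nu$ on it.

We first determine which electrons take part. By Eq. (11), $u_4$ is stationary on $\mathcal M$ exactly if $u_1=u_2=u_3$. Then both $\vec k_1$ and $\vec k_4=(2\pi,0)-3\vec k_1$ satisfy Eq. (3). The triple-angle formula and the condition that $\vec k_4$ lie in the first zone give

$$
\cos k_{1x}=\kappa-s/\sqrt3,\qquad\cos k_{1y}=\kappa+s/\sqrt3,\qquad k_{1x}>0.\tag{12}
$$

There are exactly two such points, and they are mirror images. Every component of $\mathcal M$ carries a maximum and a minimum of $u_4$. Hence $\mathcal M$ is connected, and each $u_i$ ranges over an arc $I=[-u_e,u_e]$. At its end point, Eq. (12) yields

$$
\cos k_x(u_e)-\cos k_y(u_e)=\frac{2s}{3\sqrt3}\,(5-32\kappa^2).\tag{13}
$$

Thus $u_e$ starts from zero at $\kappa_1$ and first reaches $K/2$ at $\kappa_2=\sqrt{5/32}$. There the arcs of the four channels touch. With the densities from Appendix D, the two thresholds are

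$$
\mu_1=-2t,\quad n_1\approx0.3696;\qquad\mu_2=-\sqrt{5/2}\;t,\quad n_2\approx0.4654.\tag{14}
$$

The pseudomomenta $\xi\equiv k_x-\pi/2$ and $k_y$ sum to zero on $\mathcal M$. To find a third such function, we apply the identity $(\sin a+\sin b)^2+(\cos a-\cos b)^2=2-2\cos(a+b)$ to the $x$ and $y$ components of $\vec k_1,\vec k_2$ and subtract. The squared differences of the cosines cancel by Eq. (3). With $[\vec a,\vec b]=a_xb_x-a_yb_y$, this leaves

$$
[\vec w_1+\vec w_2,\vec w_1+\vec w_2]=2\cos(k_{1y}+k_{2y})-2\cos(k_{1x}+k_{2x}).\tag{15}
$$

On $\mathcal M$, the right-hand side is the same for the pair $(3,4)$. Thus $[\vec W,\vec w_1+\vec w_2-\vec w_3-\vec w_4]=0$, where $\vec W=\sum\vec w_i$. Together with the other two pairings, this shows that $[\vec W,\vec w_i]$ is independent of $i$.

The common value is nonzero, because the $\vec w_i$ span the plane and $W_x=4\prod_{j=2}^4\sin\frac12(k_{1x}+k_{jx})>0$. Consequently, the four velocities lie on a straight line that misses the origin:

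$$
\vec\lambda\cdot\vec w_i=1,\qquad i=1,\dots,4,\tag{16}
$$

where $\vec\lambda$ depends on the quadruple. Multiplying Eq. (11) by $\vec\lambda$ gives $\sum du_i=0$. Since $\mathcal M$ is connected and mirror symmetric, we conclude that

$$
u_1+u_2+u_3+u_4=0\quad\text{on }\mathcal M.\tag{17}
$$

In mathematical terms, this is a case of Abel's theorem for the intersections of a line with a quartic [15].

The operator $C$ is the sum of an operator $C_0$ on $L^2(I)$ and its three rotated copies. For $\phi\in\mathcal L$,

$$
|\phi|_C^2=\int_{\mathcal M}\Big|\sum_i\phi(u_i)\Big|^2d\nu=4\int_I\bar\phi\,C_0\phi\,du.\tag{18}
$$

In Appendix A, we prove that the null space of $C_0$ is exactly $\mathcal N=\operatorname{span}\{\xi,k_y,u\}$ and that a gap separates it from the rest of the spectrum.

### C. The Hall constant between the thresholds

We begin with a general bound. Suppose that $w=\dot\chi+C\zeta$, where $\chi,\zeta\in\mathcal L$ and $\chi$ is continuous and piecewise smooth. Then $\eta=\phi-\chi/h$ obeys $(C+h\partial_u)\eta=C(\zeta-\chi/h)$. The real part of the scalar product with $\eta$ gives $|\eta|_C\le|\zeta-\chi/h|_C$, so that $|\phi|_C\le|\zeta|_C+2|\chi|_C/|h|$. An integration by parts and Eq. (7) yield

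$$
(w|\phi)=\frac{(\dot\chi|\chi)}h-\frac{(\chi|C\zeta)}h+(\zeta+\chi/h\,|\,C\phi).\tag{19}
$$

By the Schwarz inequality,

$$
\Big|(w|\phi)-\frac{(\dot\chi|\chi)}h\Big|\le2\Big(|\zeta|_C+\frac{|\chi|_C}{|h|}\Big)^2.\tag{20}
$$

Note that $(\dot\chi|\chi)$ equals $-2i$ times the oriented area enclosed by the curve $\chi(u)$.

The simplest choice is $\chi=-ik$, $\zeta=0$. It gives $(w|\phi)=-2iS/h+O(h^{-2})$, and hence $R_H\to1/en$ for $|h|\to\infty$. For $n<n_1$, the error vanishes, which proves the first part of Eq. (1).

For $n_1<n\le n_2$ and small $h$, we need a function $\chi$ that umklapp collisions conserve. We show in Appendix B that there is a real combination $g$ of $k_y$ and $u$ with

$$
g(u_e)=\frac\pi2,\qquad\int_I\xi\,\dot g\,du=0.\tag{21}
$$

It is the third conservation law that allows both conditions to be met. We define

$$
\Lambda(u)=\begin{cases}\pi/2+ig(u),&|u|\le u_e,\\(1+i)\,\pi/2,&u_e\le u\le K-u_e,\end{cases}\qquad\chi=-i(k-\Lambda),\tag{22}
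$$

and extend $\Lambda$ by Eq. (9). The first condition (21) makes $\Lambda$ continuous. On $I$, we have $k-\Lambda=\xi+i(k_y-g)\in\mathcal N$, so $|\chi|_C=0$.

The remainder $w-\dot\chi=-i\dot\Lambda$ vanishes between the arcs and equals $\dot g$ on $I$. The function $\dot g$ is orthogonal to $k_y$ and $u$ by parity, and to $\xi$ by Eq. (21). Since $C_0$ has a gap and the arcs do not overlap, the remainder can be written as $C\zeta$, with $\zeta$ independent of $h$.

The same orthogonality gives $(\dot\Lambda|k-\Lambda)=0$. Therefore

$$
(\dot\chi|\chi)=(\dot k|k)-(\dot\Lambda|\Lambda)=-2i(S-\pi^2),\tag{23}
$$

because $\Lambda$ runs around the square with corners $(\pm1\pm i)\pi/2$. The length of the arcs and the form of $g$ have dropped out. Since $S=2\pi^2n$ and $n_2<1/2$, Eqs. (10), (20) and (23) give

$$
R_H=\frac{1}{e\,(n-\frac12)}+O(h),\qquad n_1<n\le n_2.\tag{24}
$$

This is the second part of Eq. (1). The Hall number counts holes relative to quarter filling.

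The same equations give $\rho_{xx}=O(h^2)$, in line with the vanishing zero-field resistivity found in Ref. [11]. The Hall angle is therefore large here, even though $h$ is small. Small Hall angles become possible once the arcs overlap.

### D. Projection onto the slow mode above the second threshold

Let $u_e=K/2+\Delta$ with small $\Delta>0$. By Eq. (13), $\Delta\simeq(64\sqrt5/27)(\kappa_2-\kappa)\approx5.5\,(n-n_2)$.

A function $\ell=a_1\xi+i(a_2k_y-a_3u)\in\mathcal N$ now conflicts with Eq. (9) on the overlap of neighbouring arcs. The mismatch is

$$
m_\ell(y)=\ell(K/2+y)-i\,\ell(-K/2+y),\qquad|y|\le\Delta.\tag{25}
$$

From Eq. (4) and $k(u-K)=-ik(u)$, we find

$$
\begin{aligned}
m_\ell(0)&=(1-i)\,[(a_1-a_2)\theta+(a_3K-\pi a_1)/2],\\
\dot m_\ell(0)&=-(1+i)\,[(a_1-a_2)s+a_3],\\
\ddot m_\ell(0)&=-(1-i)\,(a_1-a_2)\kappa s.
\end{aligned}\tag{26}
$$

These three numbers determine $\ell$, so no conserved function survives. Up to a factor, the first two vanish for exactly one function,

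$$
\psi=-\alpha\xi+i[(1-\alpha)k_y-su],\qquad\alpha=(2\theta-sK)/\pi.\tag{27}
$$

We use this expression for $|u|\le K/2$ and extend it by Eq. (9). At $\kappa_2$, Appendix D gives

$$
(\psi|\dot\psi)=2iA,\quad A\approx-0.002370;\qquad(w|\psi)=2J,\quad J\approx0.04103.\tag{28}
$$

The area $A$ enclosed by $\psi(u)$ is negative. This is the origin of the holelike sign.

In the spirit of Mori's method, we now project onto this slow mode. Appendix C constructs a function $\tilde\psi\in\mathcal L$ such that $\tilde\psi-\psi$ and its derivative tend to zero in norm as $\Delta\to0$, and

$$
|\tilde\psi|_C^2=\frac{2\sqrt3\,\pi\kappa}{45}\,\Delta^5\,[1+O(\Delta^{1/4})].\tag{29}
$$

It is also shown there that, uniformly for all $\eta\in\mathcal L$ with $(w|\eta)=0$,

$$
\|\eta\|=O(\Delta^{-3/2})\,|\eta|_C,\qquad(\tilde\psi|C\eta)=O(\Delta^{11/4})\,|\eta|_C.\tag{30}
$$

We decompose the solution as $\phi=\beta\tilde\psi+\eta$ with $(w|\eta)=0$. The real part of the scalar product of Eq. (7) with $\eta$ gives $|\eta|_C=|\beta|\,O(\Delta^{11/4}+|h|\Delta^{-3/2})$. We insert this into the scalar product of Eq. (7) with $\tilde\psi$ and use $1/Z=\beta\,(w|\tilde\psi)$. The result is

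$$
|(w|\tilde\psi)|^2\,Z=|\tilde\psi|_C^2+h\,(\tilde\psi|\partial_u\tilde\psi)+O(\Delta^{11/2}+h^2\Delta^{-3}).\tag{31}
$$

The last term bounds the memory function contribution of all other modes. Taking the imaginary part, we obtain for $\Delta\to0$

$$
R_H\to\frac{2\pi^2A}{eJ^2}\approx+\frac{27.8}{|e|},\qquad\Delta^{11/2}\ll|h|\ll\Delta^3.\tag{32}
$$

The real part shows that the $T^2$ resistivity sets in with the fifth power of $n-n_2$:

$$
\rho_{xx}\simeq0.93\,\frac{U^2T^2}{e^2t^4}\,\Delta^5,\qquad|h|\ll\Delta^4.\tag{33}
$$

Where both apply, $|\rho_{yx}/\rho_{xx}|\simeq0.05\,|h|/\Delta^5$. The range of Eq. (32) thus includes Hall angles that tend to zero.

### E. Discussion of the results

The Hall constant is negative below $n_1$. Between the thresholds, it rises from $+7.7/|e|$ to $+28.9/|e|$. Just above $n_2$, it is $+27.8/|e|$, whereas $1/en=-2.15/|e|$. None of these values depends on $U$, so they cannot be reached by adding a term of order $U^2$ to the band value. Since $h\propto H/T^2$, a sign change also occurs with temperature at fixed $H$ and $n_1<n\le n_2$: on heating, $R_H$ passes from $1/en$ to the value (24).

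For $n_1<n<n_2$, Eq. (24) is stable in two respects. First, we may replace $U^2$ by any smooth positive scattering probability with the lattice symmetry. This changes $d\nu$ but not $\mathcal N$.

Second, we may deform the dispersion smoothly by a small relative amount $\varepsilon$, keeping the square symmetry. Next-nearest-neighbour hopping is an example. Then $\xi$ and $k_y$ remain conserved, Eq. (21) remains solvable, and Eq. (17) holds up to $O(\varepsilon)$. Hence $|\chi|_C=O(\varepsilon)$. Moreover, $|\zeta|_C$ stays bounded, because $\dot g$ is even and the gap above the only even null vector $\xi$ persists. By Eq. (20), the value (24) survives for $\varepsilon^2\ll|h|\ll1$.

The results also have limits. Normal collisions relax smooth odd deformations at a rate of order $\Gamma(T/t)^2$, up to logarithms [10]. They matter if $H\to0$ is taken before $T\to0$, and we have not treated that order of limits. Nor have we determined how far above $n_2$ the positive sign extends.

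## IV. Conclusions

We have calculated the dc Hall constant of the two-dimensional Hubbard model from the low-temperature kinetic equation, with the full umklapp operator and with bounds on the remainders. The sign change with doping, obtained in Ref. [3] by extrapolation to intermediate coupling, already occurs for arbitrarily small $U$ in two dimensions. Between the two umklapp thresholds, the conservation laws subtract a square of area $\pi^2$ from the Fermi sea and shift the Hall number from $n$ to $n-\frac12$. Just above the second threshold, a single slow mode keeps the sign holelike at small Hall angles.

The effect lies near quarter filling and does not explain the doping dependence of the cuprates. It does show that a large holelike Hall constant can arise from a convex electron Fermi line without a Mott gap, magnetic fluctuations or a reconstruction.

## Appendix A: Null space and gap of the collision operator

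*Level curves.* Fix $u_1$ in the interior of $I$. Along the corresponding curve in $\mathcal M$, Eq. (11) gives

$$
(du_2,du_3,du_4)\propto(\vec w_3\times\vec w_4,\ \vec w_4\times\vec w_2,\ \vec w_2\times\vec w_3)\ne0.\tag{A1}
$$

Where $u_3=u_4$, we have $du_3=-du_4\ne0$, so the curve crosses this locus transversally. The same holds for the other pairs among $u_2,u_3,u_4$. Away from these crossings, none of the three differentials vanishes. Hence every interior point of $I$ belongs to a quadruple of four distinct points. Near such a quadruple, any two of the $u_i$ are coordinates on $\mathcal M$.

*Null space.* Let $\phi\in L^2(I)$ satisfy $\sum\phi(u_i)=0$ almost everywhere. Near a quadruple of distinct points, multiply this equation by a smooth bump function of $u_2$ and integrate over $u_2$ at fixed $u_1$. In the last two terms, use $u_3$ and $u_4$ as integration variables. This expresses $\phi(u_1)$ through smooth kernels, so $\phi$ is smooth in the interior of $I$.

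Now $\sum\dot\phi(u_i)du_i=0$ whenever Eq. (11) holds. Thus $\dot\phi(u_i)=\vec a\cdot\vec w_i$ for a smooth vector function $\vec a$ of the quadruple. Differentiating this relation and Eq. (16), we get

$$
d\vec a\cdot\vec w_i=[\ddot\phi(u_i)-\vec a\cdot\dot{\vec w}_i]\,du_i,\qquad d\vec\lambda\cdot\vec w_i=-(\vec\lambda\cdot\dot{\vec w}_i)\,du_i.\tag{A2}
$$

The velocities lie on the quartic $[4\kappa^2+(w_x+w_y)^2][4\kappa^2+(w_x-w_y)^2]=16\kappa^2$. A line meeting it in four distinct points crosses it transversally, so $\vec\lambda\cdot\dot{\vec w}_i\neq0$. We may therefore use $\vec\lambda$ as coordinates.

By Eq. (A2), the $2\times2$ matrix $\nabla_\lambda\vec a$ has four pairwise nonparallel eigenvectors $\vec w_i$. It is thus a multiple $c$ of the unit matrix. Then $a_x$ depends only on $\lambda_x$ and $a_y$ only on $\lambda_y$, which makes $c$ constant. Hence $\vec a=c\vec\lambda+\vec a_0$ and $\dot\phi=c+\vec a_0\cdot\vec w$.

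It follows that $\phi$ is locally a combination of $1,u,k_x,k_y$. These functions are analytic, so the same combination holds on all of $I$. The condition $\sum\phi(u_i)=0$ fixes the constant, and $\phi\in\mathcal N$. This is the case of Bol's rank bound [15] that we need.

*Gap.* By permutation symmetry, $C_0=\gamma+3F$, where

$$
\gamma(u)=\int_{\mathcal M}\delta(u_1-u)\,d\nu,\qquad\int_I\bar\chi F\phi\,du=\int_{\mathcal M}\bar\chi(u_1)\phi(u_2)\,d\nu.\tag{A3}
$$

Near the points (12), the deviations $y_i$ of the $u_i$ obey

$$
\dot{\vec k}_1\sum_{j\le3}y_j+\tfrac12\ddot{\vec k}_1\sum_{j\le3}y_j^2+\dot{\vec k}_4\,y_4\simeq0,\qquad|\dot{\vec k}_1\times\ddot{\vec k}_1|=\tfrac83\kappa s^2.
$$

The two extrema of $u_4$ are therefore nondegenerate. By the Morse lemma, $\gamma$ is smooth and positive on the closed arc. Integration over $y_1,y_2,y_3$ gives its edge value

$$
\gamma_e=\frac{2\pi}{\sqrt3\,|\dot{\vec k}_1\times\ddot{\vec k}_1|}=\frac{\sqrt3\,\pi}{4\kappa s^2}.\tag{A4}
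$$

By the Schwarz inequality, a region $\mathcal M'\subset\mathcal M$ contributes to $F$ an operator of norm at most

$$
(\gamma_1'\gamma_2')^{1/2},\qquad\gamma_j'=\sup_u\int_{\mathcal M'}\delta(u_j-u)\,d\nu.\tag{A5}
$$

Consider the strip $|u_3-u_4|<b$. We cut it into two pieces, one avoiding the extrema of $u_1$ and the other those of $u_2$. By transversality, one factor $\gamma_j'$ is $O(b)$ for each piece. Outside the strip, $F$ has a bounded kernel, equal to $2/|\vec w_3\times\vec w_4|$ on its support.

Thus $F$ is a norm limit of Hilbert-Schmidt operators and is compact. Zero is therefore an isolated eigenvalue of $C_0$. After $I$ is rescaled to a fixed interval, the same decomposition shows that $C_0$ is norm continuous under changes of $\kappa$ or small smooth changes of the dispersion. Since $\dim\mathcal N=3$ throughout, the gap is locally uniform in $\kappa$.

## Appendix B: Existence of the function $g$

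Let $o(u)=k_y(u)-k_y(u_e)\,u/u_e$. Every function $g=\pi u/2u_e+\text{const}\times o$ satisfies the first condition (21). The second can be met if $\int_0^{u_e}\xi\dot o\,du\ne0$. We show that this integral is positive for $u_e\le K/2$.

On $[0,u_e]$, we have $0\le k_y<\pi/2$ and $|\xi|<\pi/2$. Thus $w_y$ increases, and $\xi$ is decreasing and concave, since $\dot\xi=-w_y$. By Eq. (17), the quadruple with maximal $u_4$ is $(-u_0,-u_0,-u_0,u_e)$ with $u_e=3u_0$. Conservation of $\xi$ and $o$ for this quadruple gives

$$
\xi(u_e)=-3\xi(u_0),\qquad3\,o(u_0)=o(u_e)=0.\tag{B1}
$$

In particular, $\xi$ changes sign, so $\dot o=\cos\xi-\text{const}$ first rises and then falls. By Rolle's theorem, it has one zero in $(0,u_0)$ and one in $(u_0,u_e)$. Hence $o>0$ on $(u_0,u_e)$.

Concavity and Eq. (B1) give $\xi(2u_0)\ge-\xi(u_0)$. For $0<y\le u_0$, concavity then implies

$$
\xi(u_0+y)+\xi(u_0-y)\ge\xi(2u_0)+\xi(0)>0.
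$$

Thus $|\xi(u_0+y)|<\xi(u_0-y)$, which means $\dot o(u_0+y)>\dot o(u_0-y)$. Integration yields $o(u_0+y)+o(u_0-y)>0$. Finally,

$$
\int_0^{u_e}\xi\dot o\,du=\int_0^{u_e}o\,w_y\,du\ge\int_0^{u_0}[o(u_0+y)+o(u_0-y)]\,w_y(u_0-y)\,dy>0.\tag{B2}
$$

## Appendix C: Estimates for overlapping arcs

In this appendix, each norm refers to the interval on which the function is defined.

For $\eta\in\mathcal L$, write $\eta=\ell+r$ on $I$, with $\ell\in\mathcal N$ and $r\perp\mathcal N$. The gap gives $\|r\|=O(1)|\eta|_C$. By Eq. (9),

$$
m_\ell(y)=-r(K/2+y)+i\,r(-K/2+y),\tag{C1}
$$

so $\|m_\ell\|=O(1)|\eta|_C$ as well. On the other hand, Taylor expansion gives

$$
\|m_\ell\|^2\ge\text{const}\,\big(\Delta|m_\ell(0)|^2+\Delta^3|\dot m_\ell(0)|^2+\Delta^5|\ddot m_\ell(0)|^2\big).\tag{C2}
$$

The cubic remainder has norm $O(\Delta^{7/2})\|\ell\|$ and is negligible, because the three coefficients (26) control $\ell$. Hence $\eta$ differs from a multiple of $\psi$ by $O(\Delta^{-3/2})|\eta|_C$. If $(w|\eta)=0$, that multiple is of the same order, since $J\ne0$. This proves the first estimate (30).

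To construct $\tilde\psi$, we change the coefficients in Eq. (27) by $O(\Delta^2)$ so that the resulting $\ell_*\in\mathcal N$ has the mismatch

$$
m_*(y)=\tfrac12(1-i)\,\kappa s\,(y^2-\Delta^2/3)+O(\Delta^3).\tag{C3}
$$

For $|y|\le\Delta$, set $r_*(K/2+y)=-m_*(y)/2$ and $r_*(-K/2+y)=m_*(y)/2i$. Set $r_*=0$ elsewhere on $I$. Then $\psi_*=\ell_*+r_*$ is compatible with Eq. (9), and $\|r_*\|=O(\Delta^{5/2})$. Since $C_0$ annihilates $\ell_*$ and $\ell$,

$$
(\psi_*|C\eta)=4\int_I\bar r_*\,(\gamma+3F)\,r\,du.\tag{C4}
$$

The term with $F$ involves only discs of radius $O(\Delta^{1/2})$ around the extrema of $u_1$. There $u_2$ is not stationary, so $\gamma_2'=O(\Delta^{1/2})$. By Eq. (A5), this term is $O(\Delta^{1/4})\|r_*\|\,\|r\|$. In the other term, $\gamma=\gamma_e+O(\Delta)$. With Eq. (C1), we obtain

$$
(\psi_*|C\eta)=2\gamma_e\int_{-\Delta}^{\Delta}\bar m_*m_\ell\,dy+O(\Delta^{11/4})|\eta|_C.\tag{C5}
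$$

The polynomial in Eq. (C3) is orthogonal to $1$ and $y$. The integral is therefore $O(\Delta^5)\|\ell\|+O(\Delta^{7/2})\|m_\ell\|$, which is $O(\Delta^{7/2})|\eta|_C$ if $(w|\eta)=0$. This is the second estimate (30) for $\psi_*$.

The same steps with $r_*$ in place of $r$ give $|\psi_*|_C^2=2\gamma_e\|m_*\|^2[1+O(\Delta^{1/4})]$. With $\|m_*\|^2\simeq\frac4{45}\kappa^2s^2\Delta^5$ and Eq. (A4), this is Eq. (29) for $\psi_*$.

Finally, $\psi_*$ has jumps of size $O(\Delta^2)$ at the ends of the overlaps. We obtain $\tilde\psi$ by replacing each jump with a linear ramp of width $\Delta^{3/2}$. The change has norm $O(\Delta^{11/4})$, so Eqs. (29) and (30) are preserved. Moreover, $\|\tilde\psi-\psi\|=O(\Delta^2)$ and $\|\partial_u(\tilde\psi-\psi)\|=O(\Delta^{5/4})$.

## Appendix D: Integrals over the Fermi line

Equation (4) gives $\dot p^2=s^2-\sin^2p$. Thus $\dot p=s\operatorname{cn}(u+K/2)$ and $q(u)=p(-u)$. Let $K'$ be the complementary elliptic integral and $\tau=\pi K'/2K$. The Fourier series of $\operatorname{cn}$ yields, with sums over odd $j>0$,

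$$
k_x=\sum_j\frac{4\sin(j\pi/4)}{j\cosh j\tau}\cos\frac{j\pi u}{2K},\qquad k_y=\sum_j\frac{4\cos(j\pi/4)}{j\cosh j\tau}\sin\frac{j\pi u}{2K},\tag{D1}
$$

$$
n=\frac4\pi\sum_j\frac{(-1)^{(j-1)/2}}{j\cosh^2j\tau},\qquad P\equiv\int_0^{K/2}k_x\,du=\frac{4K}\pi\sum_j\frac1{j^2\cosh j\tau}.\tag{D2}
$$

These series converge geometrically, and a few terms suffice. At $\kappa_1$, we have $\tau=1.22789$ and $n_1=0.36957$. At $\kappa_2$,

$$
\begin{gathered}
s=0.918559,\quad\theta=1.164419,\quad K=2.370185,\quad\tau=1.085696,\\
n_2=0.465420,\quad S=9.187018,\quad P=1.856347,\quad\alpha=0.048282.
\end{gathered}
$$

We need four integrals over the octant $0\le u\le K/2$:

$$
\begin{aligned}
X_1&=\textstyle\int\xi\,dk_y=S/8+\theta^2/2-\pi\theta/2=-0.002752,\\
X_2&=\textstyle\int\xi\,du=P-\pi K/4=-0.005192,\\
X_3&=\textstyle-\int k_y\,dk_x=S/8-\theta^2/2=0.470442,\\
X_4&=\textstyle-\int u\,dk_x=P-\theta K/2=0.476403.
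\end{aligned}
$$

Write $\psi=\psi_x+i\psi_y$. By symmetry, $A=4\int(\psi_xd\psi_y-\psi_yd\psi_x)$ and $J=4\int(\psi_xdk_y-\psi_ydk_x)$, both taken over the octant. At its end, $\psi_x=\psi_y=\alpha(\pi/2-\theta)$. Hence

$$
\begin{aligned}
A&=-8\alpha[(1-\alpha)X_1-sX_2]-4\alpha^2(\pi/2-\theta)^2=-0.002370,\\
J&=4[-\alpha X_1+(1-\alpha)X_3-sX_4]=0.04103.
\end{aligned}\tag{D3}
$$

## References

[1] N. P. Ong, Phys. Rev. B **43**, 193 (1991).

[2] B. S. Shastry, B. I. Shraiman, and R. R. P. Singh, Phys. Rev. Lett. **70**, 2004 (1993).

[3] E. Lange, arXiv:cond-mat/9606176.

[4] A. Auerbach, Phys. Rev. Lett. **121**, 066601 (2018).

[5] W. O. Wang, J. K. Ding, B. Moritz, E. W. Huang, and T. P. Devereaux, npj Quantum Mater. **5**, 51 (2020).

[6] E. Z. Zhang and T. P. Devereaux, arXiv:2606.12665; arXiv:2611.15940.

[7] H. Kontani, K. Kanki, and K. Ueda, Phys. Rev. B **59**, 14723 (1999); K. Kanki and H. Kontani, arXiv:cond-mat/9905428.

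[8] H. Maebashi and H. Fukuyama, J. Phys. Soc. Jpn. **66**, 3577 (1997); **67**, 242 (1998).

[9] J. M. Buhmann, Phys. Rev. B **88**, 245128 (2013); T. G. Kiely and E. J. Mueller, Phys. Rev. B **104**, 165143 (2021).

[10] H. K. Pal, V. I. Yudson, and D. L. Maslov, arXiv:1204.3591; P. J. Ledwith, H. Guo, and L. Levitov, Ann. Phys. **411**, 167913 (2019).

[11] H. Maebashi and C. M. Varma, arXiv:2207.11982.

[12] A. Rosch and N. Andrei, Phys. Rev. Lett. **85**, 1092 (2000); arXiv:cond-mat/0104181.

[13] R. N. Gurzhi and A. I. Kopeliovich, Sov. Phys. Usp. **24**, 17 (1981).

[14] H. Kohno and K. Yamada, Prog. Theor. Phys. **80**, 623 (1988).

[15] W. Blaschke and G. Bol, *Geometrie der Gewebe* (Springer, Berlin, 1938).
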